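\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Ht}{{\rm ht}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ob}{\overline{\mathbf{b}}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\begin{document}

\title[Quiver Varieties and Adjoint Crystals: a Short Proof]
{Quiver Varieties and Adjoint Crystals of type $A_n^{(1)}$: \\ a Short Proof of the Kang--Park Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang and Park computed the path in the adjoint crystal that corresponds to an irreducible component of a level 1 quiver variety of type $A_n^{(1)}$. We prove their theorem by one dimension count and one induction along crystal strings. Neither Young walls nor a classification of the components is needed.
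\end{abstract}

\maketitle

\section*{Introduction}

A {\it perfect crystal} \cite{KKMMNN1} is a finite alphabet in which the elements of an affine highest weight crystal can be written as semi-infinite words, called {\it paths}. The letters are split off one at a time by the {\it fundamental isomorphism}. For the {\it adjoint crystal} $B^\ad$ of Benkart, Frenkel, Kang and Lee \cite{BFKL06}, this isomorphism reads $B(\Lambda_0)\cong B(\Lambda_0)\otimes B^\ad$.

The same crystals occur in geometry. Kashiwara and Saito \cite{KS97} realized $B(\infty)$ on the irreducible components of Lusztig's varieties \cite{L91}, and Saito \cite{St02} realized $B(\lambda)$ on those of Nakajima's Lagrangian varieties \cite{N94,N98}. In type $A_n^{(1)}$, a point of such a variety gives a pair of commuting nilpotent operators $x,y$ on a graded vector space.

Kang and Park \cite[Theorem 6.3]{KP11} showed that the adjoint path of a component can be read from the spaces $\ker(xy)^j$ at a generic point. Their proof passes through Young walls. It uses Lusztig's classification of the components as closures of conormal bundles, the enumeration of Frenkel and Savage \cite{FS03}, Savage's comparison of the crystal operators \cite{Sv06}, and the bijections between Young walls and paths. Further lemmas then carry generic points to quotients. Park \cite{P10} extended the theorem to higher level, again through Young walls.

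In this paper we prove the theorem of Kang and Park (Theorem \ref{main}) without any of these tools. We view a point of the quiver variety as a submodule $V$ of one explicit module, and study the map $V\mapsto xV$. A bound on its fibers shows that it sends each component dominantly to a component (Lemma \ref{dominant}). It visibly commutes with the operation on submodules that defines the crystal operators. The tensor product rule then reduces to the fact that a generic proper subspace does not contain a given line (Theorem \ref{step}). The results we quote are Theorems \ref{fund} and \ref{geom}: the constructions of the two realizations being compared, and Nakajima's dimension formula.

The plan of treating $x$ and $y$ in turn, through $B^\ad\cong B^n\otimes B^1$, is due to Kang and Park, and so is the statement of Theorem \ref{step} \cite[Theorem 5.7]{KP11}. What is new is its proof. Park \cite{P10} already works on Nakajima's varieties rather than Lusztig's. Their description by submodules is due to Lusztig \cite{L98} and to Savage and Tingley \cite{ST11}, and the description of fibers by graphs of homomorphisms is standard, as in \cite{CC06}. Nakajima \cite{N01} obtained tensor products of highest weight crystals from submodules and quotients; see also \cite{DEKM22}. Sam and Tingley \cite{SmT12} label components by another dimension argument, using torus actions. Vazirani \cite{V15} proved an analogue of Theorem \ref{step} for quiver Hecke algebras.

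\section{Perfect Crystals and Paths}

Let $n\ge1$ and $I=\Z/(n+1)\Z$. We follow \cite{HK02} for crystals of type $A_n^{(1)}$. Thus $\alpha_i$ and $\Lambda_i$ are the simple roots and fundamental weights, $Q^+=\sum_i\Z_{\ge0}\alpha_i$, and $\cl$ is the projection of weights modulo $\delta=\sum_i\alpha_i$. We write $u_k$ for the highest weight element of $B(\Lambda_k)$. On a tensor product $b\otimes b'$, the operator $\tf_i$ acts on $b$ if $\varphi_i(b)>\varepsilon_i(b')$, and on $b'$ otherwise.

Put $\epsilon_a=\cl(\Lambda_a-\Lambda_{a-1})$, so that $\cl(\alpha_i)=\epsilon_i-\epsilon_{i+1}$. We need three perfect crystals of level 1 \cite{KKMMNN2,BFKL06}.
\begin{enumerate}
\item $B^1=\{\bb_a\mid a\in I\}$ has $\wt(\bb_a)=\epsilon_a$ and arrows $\bb_i\xrightarrow{i}\bb_{i+1}$.
\item $B^n=\{\ob_a\mid a\in I\}$ has $\wt(\ob_a)=-\epsilon_a$ and arrows $\ob_{i+1}\xrightarrow{i}\ob_i$.
\item $B^\ad$ has an element $\mathsf b_\gamma$ of weight $\gamma$ for each root $\gamma=\epsilon_a-\epsilon_{a'}$ $(a\ne a')$ of type $A_n$, and elements $\mathsf h_0=\emptyset,\mathsf h_1,\dots,\mathsf h_n$ of weight $0$. Its $i$-arrows are $\mathsf b_{\cl(\alpha_i)}\to\mathsf h_i\to\mathsf b_{-\cl(\alpha_i)}$, and $\mathsf b_\gamma\to\mathsf b_{\gamma-\cl(\alpha_i)}$ whenever both subscripts are roots.
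\end{enumerate}
By the tensor product rule, the $i$-arrows of $B^n\otimes B^1$ are
$$\ob_{i+1}\otimes\bb_i\to\ob_i\otimes\bb_i\to\ob_i\otimes\bb_{i+1},$$
together with $\ob_a\otimes\bb_i\to\ob_a\otimes\bb_{i+1}$ and $\ob_{i+1}\otimes\bb_a\to\ob_i\otimes\bb_a$ for $a\ne i,i+1$. Hence there is a crystal isomorphism
\begin{equation}\label{pad}
\mathfrak p:B^n\otimes B^1\longrightarrow B^\ad,\qquad
\ob_{a'}\otimes\bb_a\longmapsto
\begin{cases}\mathsf b_{\epsilon_a-\epsilon_{a'}}&\text{if }a\ne a',\\ \mathsf h_a&\text{if }a=a'.\end{cases}
\end{equation}

\begin{Thm}[\cite{KKMMNN1}]\label{fund}
There are unique isomorphisms of classical crystals
\begin{align*}
\psi^1_k&:B(\Lambda_k)\to B(\Lambda_{k-1})\otimes B^1, & u_k&\mapsto u_{k-1}\otimes\bb_k,\\
\psi^n_k&:B(\Lambda_k)\to B(\Lambda_{k+1})\otimes B^n, & u_k&\mapsto u_{k+1}\otimes\ob_{k+1},\\
\psi^\ad&:B(\Lambda_0)\to B(\Lambda_0)\otimes B^\ad, & u_0&\mapsto u_0\otimes\emptyset.
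\end{align*}
\end{Thm}

By uniqueness,
\begin{equation}\label{factor}
\psi^\ad=(\id\otimes\mathfrak p)\circ(\psi^n_{-1}\otimes\id)\circ\psi^1_0 .
\end{equation}
The {\it path} of $b\in B(\Lambda_0)$ is the sequence $\mathbf p^\ad(b)=(\dots,p_1,p_0)$ defined by $b^{(0)}=b$ and $\psi^\ad(b^{(j)})=b^{(j+1)}\otimes p_j$. The map $\mathbf p^\ad$ is the crystal isomorphism from $B(\Lambda_0)$ to its path realization $\mathcal P^\ad(\Lambda_0)$.

\begin{Lem}\label{tensor}
Let $b\in B(\Lambda_k)$, $a,i\in I$ and $1\le l\le m=\varphi_i(b\otimes\bb_a)$. Then
$$\tf_i^{\,l}(b\otimes\bb_a)=\tf_i^{\,l-\sigma}b\otimes\bb_{a+\sigma},\qquad\text{where }
\sigma=\begin{cases}1&\text{if $a=i$ and $l=m$,}\\0&\text{otherwise.}\end{cases}$$
\end{Lem}

\begin{proof}
If $a\ne i$, then $\tf_i\bb_a=0$, so all $l$ operators act on the first factor. If $a=i$, then $\varepsilon_i(\bb_a)=0$ and $m=\varphi_i(b)+1$. The first $m-1$ operators act on the first factor, and the $m$-th acts on the second.
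\end{proof}

\section{Quiver Varieties and Submodules}

A {\it module} will mean an $I$-graded complex vector space $V$ with commuting operators $x$ and $y$ of degrees $1$ and $-1$. (Our $y$ is the $\overline x$ of \cite{KP11}.) Submodules are graded and homomorphisms preserve degrees. We set $\udim V=\sum_i(\dim V_i)\alpha_i$. A property holds for a {\it generic} point of an irreducible variety if it holds on a nonempty open subset.

Fix a graded space $V$ with $\udim V=\alpha\in Q^+$. {\it Lusztig's variety} $\Lambda(\alpha)$ consists of the module structures $(x,y)$ on $V$ with $x$ and $y$ nilpotent. Let $t$ be a linear form on $V$ that vanishes on $V_i$ for $i\ne k$. The triple $(x,y,t)$ is {\it stable} if $\ker t$ contains no nonzero submodule. {\it Nakajima's variety} $\Lambda(\Lambda_k,\alpha)$ is the quotient of the set of stable triples by $\prod_iGL(V_i)$. Let $\BB(\Lambda_k)$ be the set of irreducible components of all the varieties $\Lambda(\Lambda_k,\alpha)$.

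Let $M^k$ be the module with basis $e_{r,s}$ $(r,s\ge0)$, where
$$\deg e_{r,s}=k-r+s,\qquad xe_{r,s}=e_{r-1,s},\qquad ye_{r,s}=e_{r,s-1},$$
and a vector with a negative index is zero. A triple $(x,y,t)$ defines a homomorphism
$$V\longrightarrow M^k,\qquad v\longmapsto\sum_{r,s}t(x^ry^sv)\,e_{r,s},$$
whose kernel is the largest submodule contained in $\ker t$. Conversely, every homomorphism has this form, with $t$ the coefficient of $e_{0,0}$. So stable triples are the same as graded embeddings of $V$ onto submodules of $M^k$, and we identify
$$\Lambda(\Lambda_k,\alpha)=\{\text{submodules }V\subset M^k\mid\udim V=\alpha\}$$
(cf.\ \cite{L98,ST11}). These submodules lie in the span of the $e_{r,s}$ with $r+s<\Ht(\alpha)$, so they form a closed subset of a Grassmannian.

For a module $V$, let $\rho_iV$ be the submodule obtained by replacing $V_i$ with $xV_{i-1}+yV_{i+1}$. For a submodule $U\subset M^k$, put
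$$S_i(U)=\{v\in(M^k/U)_i\mid xv=yv=0\}.$$
The following facts hold for all Lagrangian quiver varieties; we state them in our notation. Part (a) is \cite[Theorem 5.8]{N94}, see also \cite[\S3.3, \S4.3]{St02}. Part (b) is the definition of the crystal operators \cite[\S\S4.2--4.4]{St02}, and (c) is \cite[\S4.6]{St02}.

\begin{Thm}[\cite{N94,St02}]\label{geom}
The set $\BB(\Lambda_k)$ is a crystal isomorphic to $B(\Lambda_k)$, in which the components of $\Lambda(\Lambda_k,\alpha)$ have weight $\Lambda_k-\alpha$. Let $X$ be such a component, with $\alpha=\sum_iv_i\alpha_i$.
\begin{enumerate}
\item[(a)] We have $\dim X=v_k-F(\alpha)$, where $F(\alpha)=\sum_iv_i(v_i-v_{i-1})$.
\item[(b)] The number $l=\varepsilon_i(X)$ is the generic value of $\dim V/\rho_iV$ on $X$. Put $Y=\te_i^{\,l}X$, and let $Y^\circ\subset Y$ be the dense open subset where $\rho_iU=U$. Then $\dim S_i(U)=\varphi_i(Y)$ for $U\in Y^\circ$. The submodules $V$ such that, for some $U\in Y^\circ$, we have $U\subset V$ and $V/U$ is an $l$-dimensional subspace of $S_i(U)$ form a dense open subset of $X$. This subset is a Grassmann bundle over $Y^\circ$ with projection $\rho_i$.
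\item[(c)] The stable triples over $X$ project onto a dense open subset of a component $\iota_{\Lambda_k}(X)$ of $\Lambda(\alpha)$. The map $\iota_{\Lambda_k}$ is the geometric form of the embedding $B(\Lambda_k)\hookrightarrow B(\infty)$.
\end{enumerate}
\end{Thm}

We identify $\BB(\Lambda_k)$ with $B(\Lambda_k)$. By (c), a property of isomorphism classes of modules holds generically on $\iota_{\Lambda_k}(X)$ as soon as it holds generically on $X$.

\section{The Kernel of $x$ and the Perfect Crystals $B^1$, $B^n$}

In this section we compute $\psi^1_k$ and $\psi^n_k$ geometrically. After a shift of the grading, the operators $x$ and $y$ become homomorphisms
$$\pi:M^k\to M^{k-1},\quad e_{r,s}\mapsto e_{r-1,s},\qquad\quad
\overline\pi:M^k\to M^{k+1},\quad e_{r,s}\mapsto e_{r,s-1}.$$
The submodule $K=\ker\pi=\ker x$ has basis $e_{0,0},e_{0,1},\dots$, on which $y$ acts as a single Jordan block. Its only submodule of dimension $d$ is therefore
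$$K(d)={\rm span}\{e_{0,s}\mid s<d\},\qquad\udim K(d)=\alpha_k+\dots+\alpha_{k+d-1}.$$
The kernel of $y$ on $K/K(d)$ is the line spanned by $e_{0,d}$, which has degree $k+d$.

For $X\in\BB(\Lambda_k)$, let $d(X)$ and $\overline d(X)$ be the generic values of $\dim\ker(x|_V)$ and $\dim\ker(y|_V)$ on $X$. They are also the minimal values.

\begin{Lem}\label{dominant}
For $X\in\BB(\Lambda_k)$, the map $V\mapsto\pi V$ is a dominant rational map from $X$ to a component $\pi X\in\BB(\Lambda_{k-1})$.
\end{Lem}

\begin{proof}
Put $d=d(X)$ and $a=k+d$. On the dense open subset of $X$ where $V\cap K=K(d)$, the map $V\mapsto\pi V$ is a morphism to $\Lambda(\Lambda_{k-1},\alpha')$. Here
$$\alpha=\udim V=\sum_iv_i\alpha_i,\qquad\alpha'=\alpha-\udim K(d)=\sum_iv_i'\alpha_i .$$

Let $W$ lie in the fiber through $V$. Then $W+K=V+K$ and $W\cap K=K(d)$. So $W/K(d)$ is a complement to $K/K(d)$ in $V/K(d)\oplus K/K(d)$, that is, the graph of a homomorphism $f:V/K(d)\to K/K(d)$. The coefficient of $e_{0,d+s}$ in $f(v)$ is the coefficient of $e_{0,d}$ in $f(y^sv)$. Thus $f$ is determined by its $e_{0,d}$-coefficient. This is a linear form on $V_a$, and it vanishes on $xV_{a-1}$ because $xK=0$. Hence every fiber has dimension at most
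$$\dim V_a-\dim xV_{a-1}=v_a-v'_{a-1}.$$

On the other hand, $\beta_i=v_i-v_i'$ satisfies $\beta_i-\beta_{i-1}=\delta_{i,k}-\delta_{i,a}$. Therefore
$$F(\alpha)-F(\alpha')=\sum_i(v_i-v'_{i-1})(\beta_i-\beta_{i-1})=(v_k-v'_{k-1})-(v_a-v'_{a-1}),$$
where the first equality follows by expanding the sum, in which the mixed terms cancel. By Theorem \ref{geom}(a), this says that
$$\dim X-\dim\Lambda(\Lambda_{k-1},\alpha')=v_a-v'_{a-1}.$$
So the closure of the image is irreducible of dimension at least $\dim\Lambda(\Lambda_{k-1},\alpha')$, and it is a component.
\end{proof}

Interchanging $x$ and $y$ and negating all degrees turns $M^k$ into $M^{-k}$, $\pi$ into $\overline\pi$, and $\tf_i$ into $\tf_{-i}$. Hence $V\mapsto\overline\pi V$ is a dominant rational map from $X$ to a component $\overline\pi X\in\BB(\Lambda_{k+1})$.

\begin{Thm}\label{step}
For $X\in\BB(\Lambda_k)$, we have
$$\psi^1_k(X)=\pi X\otimes\bb_{k+d(X)}\qquad\text{and}\qquad
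\psi^n_k(X)=\overline\pi X\otimes\ob_{k+1-\overline d(X)}.$$
\end{Thm}

\begin{proof}
The symmetry above exchanges $B^1$ and $B^n$ by $\bb_a\leftrightarrow\ob_{1-a}$, so it suffices to prove the first formula. We use induction on $\dim V$ for $V\in X$. For $X=\{0\}=u_k$, the formula is the definition of $\psi^1_k$. Otherwise, choose $i$ with $l=\varepsilon_i(X)>0$, and put
$$Y=\te_i^{\,l}X,\qquad m=\varphi_i(Y),\qquad a=k+d(Y).$$
By induction $\psi^1_k(Y)=\pi Y\otimes\bb_a$, so Lemma \ref{tensor} gives
\begin{equation}\label{known}
\psi^1_k(X)=\tf_i^{\,l-\sigma}(\pi Y)\otimes\bb_{a+\sigma},
\end{equation}
where $\sigma=1$ if $a=i$ and $l=m$, and $\sigma=0$ otherwise. We identify the two factors in turn.

Take $U\in Y^\circ$ with $U\cap K=K(d(Y))$. By Theorem \ref{geom}(b), the points $V\in X$ of the bundle over $U$ correspond to the $l$-dimensional subspaces $V/U$ of the $m$-dimensional space $S_i(U)$. Put $L=S_i(U)\cap\big((K+U)/U\big)$. Since $V\cap(K+U)=(V\cap K)+U$, we have
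$$\dim(V\cap K)=d(Y)+\dim\big((V/U)\cap L\big).$$
Now $(K+U)/U\cong K/K(d(Y))$, and the kernel of $y$ on this module is a line of degree $a$. So $L$ is a line if $a=i$, and is zero otherwise. An $l$-dimensional subspace can avoid a line unless $l=m$, so the minimum of $\dim((V/U)\cap L)$ on the fiber is $\sigma$. These fibers fill a dense open subset of $X$, and hence
$$d(X)=d(Y)+\sigma .$$
Thus the second factor in \eqref{known} is $\bb_{k+d(X)}$.

For the first factor, put $Z=\te_i^{\,\varepsilon_i(\pi X)}(\pi X)$. By Lemma \ref{dominant} and Theorem \ref{geom}(b), we have dominant rational maps
$$X\overset{\pi}{\dashrightarrow}\pi X\overset{\rho_i}{\dashrightarrow}Z
\qquad\text{and}\qquad
X\overset{\rho_i}{\dashrightarrow}Y\overset{\pi}{\dashrightarrow}\pi Y .$$
The two composites agree, because $\rho_i(\pi V)=\pi(\rho_iV)$ for any homomorphism $\pi$. Hence $Z=\pi Y$. Moreover, for generic $V\in X$,
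$$\varepsilon_i(\pi X)=\dim\pi V-\dim\pi(\rho_iV)=l-d(X)+d(Y)=l-\sigma .$$
So $\pi X=\tf_i^{\,l-\sigma}(\pi Y)$, which is the first factor in \eqref{known}.
\end{proof}

\section{The Kernel of $xy$ and the Adjoint Crystal}

The main theorem now follows by applying the two halves of Theorem \ref{step} alternately.

\begin{Thm}[Kang--Park]\label{main}
Let $X\in\BB(\Lambda_0)$, and let $(x,y)$ be a generic point of $\iota_{\Lambda_0}(X)$. For $j\ge0$, put $N_j=\ker(xy)^j$ and
$$\theta_j=\udim(N_{j+1}/N_j),\qquad c_j\equiv\dim\ker(x|_{N_{j+1}/N_j})\pmod{n+1},$$
with $0\le c_j\le n$. Then $\mathbf p^\ad(X)=(\dots,p_j,\dots,p_1,p_0)$, where
$$p_j=\begin{cases}
\mathsf b_{-\cl(\theta_j)}&\text{if }\cl(\theta_j)\ne0,\\
\mathsf h_{c_j}&\text{if }\cl(\theta_j)=0\text{ and }c_j\ne0,\\
\emptyset&\text{otherwise.}
\end{cases}$$
\end{Thm}

\begin{proof}
By Theorem \ref{geom}(c), we may work with a generic submodule $V\in X$. Define $X^{(0)}=X$ and $X^{(j+1)}=\overline\pi\pi X^{(j)}$. By \eqref{factor} and Theorem \ref{step},
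\begin{equation}\label{iterate}
\psi^\ad(X^{(j)})=X^{(j+1)}\otimes p_j',\qquad p_j'=\mathfrak p\big(\ob_{a'}\otimes\bb_{d(X^{(j)})}\big)
\end{equation}
for some $a'\in I$ depending on $j$. So $\mathbf p^\ad(X)=(\dots,p_1',p_0')$, and we must show that $p_j'=p_j$.

On $M^0$ we have $\overline\pi\pi=xy$. By Lemma \ref{dominant} and its counterpart for $\overline\pi$, the map $V\mapsto(xy)^jV\cong V/N_j$ is a dominant rational map $X\dashrightarrow X^{(j)}$. For $j\ge\dim V$ its target is $\{0\}$, so only finitely many open conditions are imposed on $V$. Comparing weights in \eqref{iterate} gives
$$\wt(p_j')=-\cl\big(\udim V/N_j-\udim V/N_{j+1}\big)=-\cl(\theta_j).$$
The kernel of $x$ on $V/N_j$ lies in the kernel of $xy$, which is $N_{j+1}/N_j$. Hence $d(X^{(j)})\equiv c_j\pmod{n+1}$. By \eqref{pad}, $p_j'$ is $\mathsf b_{-\cl(\theta_j)}$ if its weight is nonzero, and is $\mathsf h_{c_j}$ otherwise. Since $\mathsf h_0=\emptyset$, we get $p_j'=p_j$.
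\end{proof}

The case $j=0$ of the proof also gives the geometric description of $\psi^\ad$ found in \cite[Corollary 6.4]{KP11}.

\begin{Cor}
Let $X\in\BB(\Lambda_0)$. The map $V\mapsto xyV\cong V/\ker(xy)$ is a dominant rational map from $X$ to a component $X'\in\BB(\Lambda_0)$, and $\psi^\ad(X)=X'\otimes p_0$, with $p_0$ as in Theorem \ref{main}.
\end{Cor}

\begin{Exa}
Let $1\le c\le n$. For $[z:w]\in\mathbb P^1$, the vectors
$$e_{0,0},\dots,e_{0,c-1},\qquad e_{1,0},\dots,e_{n-c,0},\qquad z\,e_{0,c}+w\,e_{n+1-c,0}$$
span a submodule of $M^0$ with dimension vector $\delta$. Since $\dim\Lambda(\Lambda_0,\delta)=1$, these submodules form a component $X_c$. On each of them $xy=0$, and $\dim\ker x=c$ when $w\ne0$. Hence $\mathbf p^\ad(X_c)=(\dots,\emptyset,\emptyset,\mathsf h_c)$. At $w=0$ the kernel has dimension $c+1$, so genericity cannot be dropped from Theorem \ref{main}.
\end{Exa}

\end{document}
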